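\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title[Very ampleness on threefolds]{Very ampleness of adjoint divisors on threefolds via Frobenius pull back}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{NaC}{Notation and Convention}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\divi}{div}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
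\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fj}{\mathfrak{j}}

\begin{document}

\begin{abstract}
Let $L$ be an ample divisor on a smooth complex projective threefold $X$. We show that $K_X+mL$ is very ample once $m\geq 6000\,((K_X+5L).L^2)^{1/3}(L^3)^{-2/9}$. This follows from a Reider type theorem, valid on every threefold, which attaches to a failure of very ampleness a curve of large adjoint degree in the multiple locus of a very small divisor. No Bogomolov--Gieseker type inequality is assumed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and results}
The Bogomolov--Gieseker (BG) type inequality of Bayer, Macr\`i and Toda \cite{bmt} was proposed with two applications in view. The first was the construction of Bridgeland stability conditions on threefolds. After many special cases, among them Abelian threefolds \cite{bms} and the product threefolds of Koseki \cite{kos}, this problem is now solved. Stability conditions exist on every smooth complex projective variety \cite{li}, and the inequality holds with a correction term depending on the polarized variety \cite{llpz}.

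The second application was Fujita's conjecture \cite{fuj}. For an ample divisor $L$ on a threefold $X$, it predicts that $K_X+4L$ is free and that $K_X+5L$ is very ample. Freeness was proved by Ein and Lazarsfeld \cite{el}, and a proof in all dimensions has recently been announced \cite{oai}. Distinct points are separated by $K_X+mL$ for a universal $m$ \cite{as}. For tangent vectors no universal $m$ is known (see \cite{dao} for the known cases of the conjecture). Bayer, Bertram, Macr\`i and Toda \cite{bbmt} deduced from the uncorrected BG inequality an analogue of Reider's theorem \cite{rei} which would supply one. However, the uncorrected inequality is false in general (\cite{sch}, \cite[Appendix A]{kos}).

The closest unconditional result is Demailly's numerical criterion \cite{dem93}. If $\tau L-K_X$ is nef and $\tau\geq 1$, it shows that $K_X+mL$ is very ample for $m$ of order $\tau^{1/4}$. The number $\tau$ depends on all the curves in $X$. To get a bound in terms of the Hilbert polynomial, one estimates $\tau$ by the effective Matsusaka theorem \cite{siu}, \cite{dem96}, and the outcome grows faster than linearly in $K_X.L^2$. We prove that the cube root is enough:

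\begin{thm}\label{numerical}
Let $X$ be a smooth complex projective threefold and $L$ an ample divisor. Put
\[
\gamma(L):=\frac{(K_X+5L).L^2}{(L^3)^{2/3}}.
\]
If $m\geq 3000\,\ell\,\gamma(L)^{1/3}$, then $H^1(X,I_Z(K_X+mL))=0$ for every finite subscheme $Z$ of length at most $\ell$. In particular, $K_X+mL$ is very ample for $m\geq 6000\,\gamma(L)^{1/3}$.
\end{thm}

This is a consequence of the following Reider type theorem, whose constants are given in Theorem \ref{main}.

\begin{thm}\label{intro reider}
Let $M$ be an ample divisor on $X$ such that $M^3$, all $M^2.S$ and all $M.C$ exceed a universal multiple of $\ell$. Let $H$ be very ample. Assume that $K_X+M$ does not separate some subscheme of length $\ell$. Then there are an effective $\mathbb{Q}$-divisor $G$ with $M^2.G=O(\ell)$ and a curve $C$ with $\mult_CG\geq 1/2$ such that
\[
\frac{(K_X+4H).C}{M.C}\ \geq\ \mathrm{const}\cdot\frac{\min_S (M^2.S)\cdot\min_{C'} (M.C')}{\ell^2}.
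\]
\end{thm}

The hypotheses are linear in $\ell$, as in \cite{bbmt}. Demailly's criterion contains an inequality of the same shape, with the nef threshold of $T_X$ on the left-hand side. The new point is that the inequality is realized on a curve along which $G$ is singular. The degree of such a curve can be bounded by intersection theory.

We do not prove Fujita's very ampleness conjecture, and our bound for $m$ still depends on $(X,L)$. We have made no attempt to optimize the constants.

\subsection{Strategy of the proof of the main theorem}
We start from a divisor $\Delta\equiv M/2$ which is very singular along $Z$. Its fixed part $G$ is small, by volume estimates that go back to \cite{dem93} and \cite{eln}. If $Z$ is not separated, Nadel vanishing yields a local cohomology class $\eta$ along the non-klt curves of $\Delta$, with poles only at $Z$.

Next we pull back by an endomorphism and compare leading terms, as is done for the BG inequality in \cite{bms}, \cite{kos} and \cite{llpz}. Our endomorphism is the Frobenius morphism in large characteristic $p$. We multiply the pull back of $\eta$ by a power of the equation of $\Delta$, stopping a fraction $u$ short of a power that kills it. The resulting class has three properties.
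\begin{itemize}
\item Its pole has length at most about $u\ell p^3$.
\item It is supported on a curve of multiplicity at least $u^2p^2/8$. The proof uses exact differentials, an idea of Tango \cite{tan}.
\item It is killed by an ideal built from the Jacobian ideals of the components of $G$, and the positivity needed to generate this ideal is proportional to $u$.
\end{itemize}
The Riemann--Roch theorem on the supporting curve, with a suitable $u$, then gives Theorem \ref{intro reider}. All vanishing statements in characteristic $p$ take place on this curve, and so the canonical divisor matters only there.

\subsection{Plan of the paper}
Section \ref{prel} fixes the tools and states the main theorem. Section \ref{prep} contains the auxiliary results. The main theorem and Theorem \ref{numerical} are proved in Section \ref{pf}. Appendix A compares $\gamma(L)$ with $\tau$ in an example.

\begin{NaC}
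The ground field is $\mathbb{C}$ unless stated otherwise, and it is always algebraically closed.
\begin{itemize}
\item Curves $C$ and surfaces $S$ in $X$ are integral.
\item $[Y]$ is the $1$-cycle of a subscheme $Y$ of dimension at most one.
\item For a birational morphism $\pi\colon\widetilde X\to X$ of smooth varieties, we write $K_{\widetilde X/X}=\sum k_EE$.
\item In characteristic $p$, the Frobenius morphism and its action on local cohomology are denoted by $F$, and $I^{[p]}$ is the ideal generated by the $p$-th powers of sections of $I$.
\end{itemize}
\end{NaC}

\section{Preliminaries}\label{prel}

\subsection{Positivity and multiplier ideals}
Let $X$ be a smooth projective threefold and $\Delta$ an effective $\mathbb{Q}$-divisor. With a log resolution $\pi$, its multiplier ideal is $\cJ(\Delta)=\pi_*\cO(K_{\widetilde X/X}-\lfloor\pi^*\Delta\rfloor)$. We use the following facts from \cite[Chapters 1, 9 and 11]{laz}.
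\begin{enumerate}
\item (Nadel) If $M-\Delta$ is ample, then $H^1(\cJ(\Delta)(K_X+M))=0$.
\item (Skoda) $\cJ(I^3)\subset I$ for every ideal $I$. If $\mult_x\Delta<1$, then $\cJ(\Delta)$ is trivial at $x$.
\item (Fujita) Let $B$ be big, and let $P_N$ be the free part of $|NB|$ on a resolution. Then $P_N^3/N^3$ is arbitrarily close to $\vol(B)$ for all sufficiently divisible $N$.
\item (Hodge, Khovanskii--Teissier) For $A,B$ nef, $M$ ample and $D$ arbitrary,
\[
A^2.B\geq (A^3)^{2/3}(B^3)^{1/3},\qquad (A.M.D)^2\geq (A.M^2)(A.D^2).
\]
\item (Mori) $K_X+4L$ is nef for every ample $L$.
\end{enumerate}
We also need Lech's inequality \cite{lec}: if $I\subset\cO_X$ has colength $\ell$, then its total Hilbert--Samuel multiplicity is at most $6\ell$. Finally, we use the three-dimensional case of a theorem of Demailly:

\begin{thm}[\cite{dem96}]\label{double}
If $L$ is ample on $X$, then $2K_X+122L$ is very ample.
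\end{thm}

\subsection{Local cohomology along a curve}
Here the characteristic is arbitrary. Let $W\subset X$ be closed of dimension at most one, and let $\mathcal{L}$ be a line bundle. As $X$ is smooth, $\cH^i_W(\mathcal{L})=0$ for $i<2$. Hence for every closed subscheme $Y$ supported on $W$,
\begin{equation}\label{ext}
\Ext^2(\cO_Y,\mathcal{L})=\{\eta\in H^0(X,\cH^2_W(\mathcal{L})) : I_Y\eta=0\},
\end{equation}
and likewise on open subsets of $X$. For a finite set $Z\subset W$, there is an exact sequence
\begin{equation}\label{boundary}
0\to H^0(X,\cH^2_W(\mathcal{L}))\to H^0(X\setminus Z,\cH^2_W(\mathcal{L}))\xrightarrow{\ \partial\ }H^3_Z(X,\mathcal{L}).
\end{equation}
In particular, $\cH^2_W(\mathcal{L})$ has no non-zero section with finite support. The map $\partial$ is computed locally at each point of $Z$, is $\cO_X$-linear, and commutes with $F$ in characteristic $p$.

For a section $\eta$ on $X\setminus Z$, let $Y_\eta\subset X$ be the subscheme defined by the local functions on $X$ which kill $\eta$. These functions also kill $\partial\eta$.

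\subsection{The main theorem}

\begin{thm}\label{main}
Let $X$ be a smooth projective threefold, $M$ an ample divisor, $H$ a very ample divisor, and $\Theta:=K_X+4H$. Put
\[
s:=\min_S M^2.S,\qquad d:=\min_C M.C.
\]
Assume that $M^3,s,d\geq 2608\,\ell$, and that $H^1(I_Z(K_X+M))\neq0$ for a finite subscheme $Z$ of length at most $\ell$. Then there are an effective $\mathbb{Q}$-divisor $G$ and a curve $C$ such that:
\begin{enumerate}
\item $M^2.G\leq 652\,\ell$, and $tM-G$ is pseudo-effective for $t:=(163\,\ell/M^3)^{1/3}$;
\item $\mult_CG\geq 1/2$;
\item $\displaystyle \Theta.C\geq\frac{sd}{4\cdot10^5\,\ell^2}\,M.C$.
\end{enumerate}
\end{thm}

\begin{rmk}
Take $M=mL$ and $H=2K_X+122L$. If $\tau L-K_X$ is nef, then (3) alone gives $m^4\leq 4\cdot 10^5\ell^2(9\tau+488)$. This recovers the order $\tau^{1/4}$ of \cite{dem93}.
\end{rmk}

\section{Preparation for the Main Theorem}\label{prep}

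\subsection{Two linear systems}
We keep the notation and the numerical hypotheses of Theorem \ref{main}. For a surface $S$ with local equation $f$, let $\fj_S$ be the ideal generated by $f$ and its partial derivatives. Its zero locus has dimension at most one.

\begin{lem}\label{jac}
\begin{enumerate}
\item $\cO(\Theta)$ and $\fj_S(S+\Theta)$ are globally generated.
\item $\ord_E\fj_S\geq\ord_ES-(k_E+1)$ for every prime divisor $E$ over $X$.
\item If $\mu=\mult_CS$, then $\mu(\mu-1)\,\Theta.C\leq\Theta.S^2+\Theta^2.S$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Kodaira vanishing, $\cO(\Theta)$ is $0$-regular with respect to $H$, hence globally generated. The bundle $T_X(\Theta)=\Omega_X^2(4H)$ is a quotient of $\Omega^2_{\mathbb{P}^r}(4)|_X$, so it is also globally generated. Applying its sections to $f$, we get sections of $\cO_S(S+\Theta)$ which generate the image of $\fj_S(S+\Theta)$. They lift to $X$ because $H^1(\cO(\Theta))=0$. The lifts and $f\cdot H^0(\cO(\Theta))$ generate $\fj_S(S+\Theta)$.

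(2) By Cramer's rule, a vector field on $X$ has a pole of order at most $k_E$ along $E$. A vector field which is regular along $E$ lowers $\ord_E$ by at most one.

(3) A general section of $\fj_S(S+\Theta)$ defines a divisor which does not contain $S$ and has multiplicity at least $\mu-1$ along $C$. Intersect it with $S$ and with the nef divisor $\Theta$.
\end{proof}

The next lemma is a form of the mass estimates in \cite{dem93} and \cite{eln}.

\begin{lem}\label{system}
There are $N>0$ and a non-zero subspace $V\subset H^0(\cO(NM))$ with the following properties. Write its base ideal as $\cO(-2NG)\cdot\fb$, where the zero locus of $\fb$ has dimension at most one. Let $h\in V$ be general and $\Delta:=\frac{1}{2N}\divi(h)$.
\begin{enumerate}
\item $G$ satisfies (1) of Theorem \ref{main}. The sum $\epsilon$ of its coefficients satisfies $\epsilon\leq 652\,\ell/s\leq1/4$.
\item $\cJ(\Delta)\subset I_Z$, and the coefficients of $\Delta$ are at most $1/2$.
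\item $\mult_CG\geq1/2$ for every curve $C$ in the zero locus of $\cJ(\Delta)$.
\end{enumerate}
\end{lem}

\begin{proof}
On a log resolution of $I_Z$, write $I_Z\cdot\cO=\cO(-E_Z)$. We omit pull backs from the notation. By Lech's inequality,
\begin{equation}\label{volume}
\vol(rM-3E_Z)\geq r^3M^3-162\,\ell\qquad(r\in\mathbb{Q}_{>0}).
\end{equation}
Thus $\vol(M-6E_Z)\geq M^3-1296\,\ell>0$. Take $N$ sufficiently divisible and put $V:=H^0(N(M-6E_Z))$. The free part $P$ of $|V|$ on a resolution satisfies $P^3\geq N^3(M^3-1304\,\ell)$. The Khovanskii--Teissier inequalities give
\begin{equation}\label{kt}
M^2.P\geq N(M^3-1304\,\ell),\qquad M.P^2\geq N^2(M^3-1304\,\ell).
\end{equation}

(1) The push forward of $P$ is $N(M-2G)$, so \eqref{kt} gives $M^2.G\leq652\,\ell$. The bound for $\epsilon$ follows. Fix a rational $r$ with $162\,\ell<r^3M^3\leq163\,\ell$, so that $r\leq t<1/2$. By \eqref{volume} and the choice of $N$, the divisor $2N(rM-3E_Z)$ has a non-zero section. It defines $D_0\in|2NrM|$. Its products with the sections of the free divisor $N(1-2r)M$ lie in $V$. Hence $2NG\leq D_0$, and $tM-G$ is pseudo-effective.

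(2) The pull back of $\Delta$ is at least $3E_Z$, so $\cJ(\Delta)\subset\cJ(I_Z^3)\subset I_Z$. By Bertini's theorem, the moving part of $\divi(h)$ is reduced and has no component in common with $G$.

(3) Two general members of the moving part of $|V|$ meet properly on $X$. Their intersection is the push forward of $P^2$, plus a cycle whose coefficient along a base curve $C$ is at least $(\mult_C\fb)^2$. The Hodge index theorem gives $M.(M-2G)^2\leq M^3$. With \eqref{kt} we obtain
\[
(\mult_C\fb)^2\,M.C\leq 1304\,\ell N^2,
\]
and hence $\mult_C\fb\leq N$. A log resolution of the base ideal is one of $\Delta$ as well. So the curves in the zero locus of $\cJ(\Delta)$ belong to a finite set which does not depend on the general $h$. For these curves,
\[
1\leq\mult_C\Delta=\mult_CG+\frac{\mult_C\fb}{2N}\leq \mult_CG+\frac12. \qedhere
\]
\end{proof}

\subsection{Frobenius pull back of local cohomology classes}
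In this subsection $\pi\colon\widetilde X\to X$ is a projective birational morphism of smooth threefolds in characteristic $p>0$. The first statement is the easy inclusion of the test ideal in the multiplier ideal (cf.\ \cite{smi}).

\begin{lem}\label{kill}
Let $\sum a_EE$ be an effective $\mathbb{Q}$-divisor on $\widetilde X$, and put
\[
J:=\pi_*\cO\Bigl(K_{\widetilde X/X}-\sum\lfloor a_E\rfloor E\Bigr).
\]
Let $f$ be a local function on $X$ with $\ord_Ef\geq pa_E$ whenever $a_E\geq k_E+1$. Then $f\in J^{[p]}$.
\end{lem}

\begin{proof}
As $F_*\cO_X$ is locally free, it suffices to show that $\phi(f)\in J$ for every local homomorphism $\phi\colon F_*\cO_X\to\cO_X$. Let $\omega$ be a local generator of $\omega_X$. Then $\phi(f)\omega=\mathcal{C}(f\omega')$ for a regular $3$-form $\omega'$, where $\mathcal{C}$ is the Cartier operator. This operator is $p^{-1}$-linear and preserves regularity on $\widetilde X$. Hence $\ord_E\phi(f)+k_E\geq\lfloor a_E\rfloor$ if $a_E\geq k_E+1$. For the other $E$, this inequality holds because $\lfloor a_E\rfloor\leq k_E$.
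\end{proof}

The second statement goes in the opposite direction. Let $(R,P)$ be the local ring of $X$ at the generic point of a curve, and let $0\neq h\in R$. Put $T:=\widetilde X\times_X\Spec R$. This is a regular surface, so $T\to\Spec R$ is a composition of blow-ups of closed points. Let $E_i$ be the exceptional curves, and write $k_i:=k_{E_i}$ and $\ord_i:=\ord_{E_i}$. We assume that the $E_i$ and the strict transform of $\divi(h)$ have simple normal crossing support.

\begin{prop}\label{thick}
Let $0<u\leq1$, and let $k\geq0$ be an integer such that the coefficients of $\divi(h^k)$ are at most $p/2$. Let $\xi\in H^2_P(R)$. Assume that there is $f\in R$ with $f\xi\neq0$ and
\begin{equation}\label{room}
\ord_if+k_i+1>\frac{k+1}{p}\ord_ih+uk_i+\frac u2\qquad\text{for all }i.
\end{equation}
Then $\Ann(h^kF(\xi))\subset P^{\lceil up/2\rceil}$. In particular, this annihilator has colength at least $u^2p^2/8$.
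\end{prop}

\begin{proof}
Put $\delta:=u/2$. Suppose that $gh^kF(\xi)=0$ for some $g\in R$ with $\ord_Pg<\delta p$. We will show that $f\xi=0$. The strict transforms of $\divi(g)$ have multiplicity at most $\ord_Pg$ at all infinitely near points. Comparing the total transform with $K_{T/\Spec R}$, we get $\ord_ig\leq k_i\ord_Pg$.

\emph{Step 1: an exact form.}
Identify $H^2_P(R)$ with $H^1$ of the structure sheaf of the punctured spectrum. Let $x,y$ be regular parameters and let $w\in R_{xy}$ represent $\xi$. By assumption,
\[
w^p=f_1-f_2,\qquad gh^kf_1\in R_x,\quad gh^kf_2\in R_y.
\]
Consider the rational $1$-form $\alpha:=df_1=df_2$ on $X$. The form $g^2h^{k+1}\alpha$ is regular on the punctured spectrum, hence on $\Spec R$. Thus, as a rational section of $\Omega_{\widetilde X}$,
\[
\ord_i\alpha\geq-\gamma_i,\qquad\gamma_i:=\ord_i(g^2h^{k+1}).
\]

We claim that for each $i$ there is a rational function $\varphi$ with $d\varphi=\alpha$ and $\ord_i\varphi\geq-\gamma_i$. We may assume $\alpha\neq0$. Take a primitive $\varphi$ whose order $b$ along $E_i$ is maximal. If $p\nmid b$, then $\ord_i\alpha=b-1$. If $p\mid b$, then by maximality the leading coefficient of $\varphi$ is not a $p$-th power in the function field of $E_i$. Its differential is therefore non-zero, and $\ord_i\alpha=b$. In both cases $b\geq-\gamma_i$.

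\emph{Step 2: a torsor.}
Put $D_i:=\lfloor\gamma_i/p+\delta\rfloor$ and $D:=\sum D_iE_i$. Let
\[
\Gamma:=(\text{the strict transform of }\divi(gh^k))+\sum_i\max\{\gamma_i,pD_i\}E_i.
\]
The non-exceptional coefficients of $\Gamma$ are less than $p$, and the exceptional coefficients of $\Gamma-pD$ lie in $[0,(1-\delta)p]$. In particular $\lfloor\Gamma/p\rfloor=D$.

Let $\mathcal{T}\subset\cO_T(\Gamma)$ be the sheaf of sections $\varphi$ with $d\varphi=\alpha$. The kernel of $d$ on rational functions consists of the $p$-th powers. So $\cO_T(D)$ acts by $\varphi\mapsto\varphi+v^p$, simply transitively on each non-empty stalk. The stalks are non-empty on the punctured spectrum, because of $f_1$ and $f_2$, and at the generic points of the $E_i$, by Step 1. Hence $\mathcal{T}$ is a torsor on the complement $T^\circ$ of finitely many closed points. Its class $\xi^\circ\in H^1(T^\circ,\cO(D))$ extends $\pm\xi$. Since $\mathcal{T}\subset\cO_T(\Gamma)$, this class is killed by the $p$-th power map $\cO(D)\to\cO(\Gamma)$.

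\emph{Step 3: extension to $T$.}
Let $z\in T\setminus T^\circ$. The obstruction to extending $\xi^\circ$ over $z$ lies in the kernel of
\[
eF\colon H^2_z(\cO_T)\to H^2_z(\cO_T),
\]
where $e$ is a local equation of $\Gamma-pD$. In suitable regular parameters $x',y'$ at $z$, the function $e$ is the product of a monomial with exponents at most $(1-\delta)p$ and an equation of the strict transform of $\divi(g)$. The latter has order less than $\delta p$. Looking at the initial form, we see that $e\notin(x'^p,y'^p)$. So $eF$ does not kill the socle $[1/x'y']$. Its kernel is a submodule, and therefore is zero. Thus $\xi$ extends to $H^1(T,\cO(D))$.

\emph{Step 4.}
By \eqref{room},
\[
D_i\leq\frac{k+1}{p}\ord_ih+2\delta k_i+\delta<\ord_if+k_i+1.
\]
So multiplication by $f$ maps $\cO_T(D)$ into $\cO_T(\sum k_iE_i)=\omega_{T/\Spec R}$. This sheaf has no $H^1$, since $T$ is obtained by blowing up points. Hence $f\xi=0$, a contradiction.
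\end{proof}

\subsection{A lower bound for the pole}
The last result holds in any characteristic.

\begin{prop}\label{pole}
Let $e,a$ be integers, $\eta\in H^0(X\setminus Z,\cH^2_W(\cO(-eM)))$ and $Y:=Y_\eta$. If
\[
H^1(\cO_Y(aM))=H^1(\cO_Y(K_X+aM))=0,
\]
then $(e-2a)\,M.[Y]\leq\length(\cO_X\cdot\partial\eta)$.
\end{prop}

\begin{proof}
Let $\sigma\in H^0(\cO_Y((e-a)M))$ satisfy $\sigma\,\partial\eta=0$. By \eqref{boundary}, the section $\sigma\eta$ extends to $X$, and the extension is killed by $I_Y$. By \eqref{ext} and Serre duality, it lies in
\[
\Ext^2(\cO_Y,\cO(-aM))=H^1(\cO_Y(K_X+aM))^*=0.
\]
Hence $\sigma\eta=0$, which means $\sigma=0$. Therefore
\[
\length(\cO_X\cdot\partial\eta)\geq\chi(\cO_Y((e-a)M))=\chi(\cO_Y(aM))+(e-2a)\,M.[Y],
\]
and $\chi(\cO_Y(aM))\geq0$ by assumption.
\end{proof}

\section{Proof of the Main Theorem}\label{pf}

Take $N,V,G,\fb$ and $\epsilon$ from Lemma \ref{system}. Fix a log resolution $\pi\colon\widetilde X\to X$ of the base ideal of $V$, and then choose $h\in V$ general. Then $\pi$ is a log resolution of $\Delta=\frac1{2N}\divi(h)$, and
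\[
\ord_Eh=\ord_E\fb+2N\ord_EG
\]
for every $\pi$-exceptional prime divisor $E$. Let $W$ be the subscheme defined by $\cJ(\Delta)$. It contains $Z$ and has dimension at most one.

\subsection{Constructions in characteristic zero}
By Kodaira vanishing and the hypothesis on $Z$, there is a non-zero linear form
\[
\lambda\in H^0(\cO_Z(K_X+M))^*=\Ext^3(\cO_Z,\cO(-M))
\]
which kills $H^0(X,\cO(K_X+M))$. By Nadel vanishing, every section of $\cO_W(K_X+M)$ lifts to $X$. So $\lambda$ maps to zero in $\Ext^3(\cO_W,\cO(-M))$, and it is the boundary of a class in $\Ext^2(I_Z/I_W,\cO(-M))$. Restricting this class to $X\setminus Z$, we obtain
\[
\eta\in H^0(X\setminus Z,\cH^2_W(\cO(-M))),\qquad \cJ(\Delta)\eta=0,\qquad\partial\eta=\lambda\neq0.
\]
Here $\Ext^3(\cO_Z,\cO(-M))$ is identified with the part of $H^3_Z(\cO(-M))$ killed by $I_Z$.

Let $c\in(0,1]$ be the smallest number with $\cJ(c\Delta)\eta=0$, and put $a_E:=c\ord_E\Delta$. For $c'$ slightly less than $c$, the sheaf $\cJ(c'\Delta)\eta$ is non-zero. It is then non-zero at the generic point of a curve $C_0\subset W$. So there is $f\in\cO_{X,C_0}$ such that
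\begin{equation}\label{witness}
f\eta\neq0\ \text{ at the generic point of }C_0,\qquad\ord_Ef+k_E+1\geq a_E\ \text{ if }\pi(E)=C_0.
\end{equation}

Write $2NG=\sum n_SS$, so that $n:=\sum n_S=2N\epsilon$. Define
\[
\fa:=\fb\cdot\prod_S\fj_S^{\,n_S},\qquad B:=NM+n\Theta.
\]
The zero locus of $\fa$ has dimension at most one, and $\fa(B)$ is globally generated by Lemma \ref{jac}. Suppose that $a_E\geq k_E+1$. Then $E$ is exceptional and $k_E+1\leq\ord_E(h)/2N$. Lemma \ref{jac} (2) gives
\begin{equation}\label{half}
\ord_E\fa\geq\ord_Eh-n(k_E+1)\geq(1-\epsilon)\ord_Eh\geq\tfrac12\ord_Eh.
\end{equation}

Finally, put
\[
\theta:=\max_{C\subset W}\frac{\Theta.C}{M.C}\geq 0,\qquad\kappa:=1+2\epsilon\theta,\qquad u:=\frac1{8\kappa}.
\]
Then $0\leq B.C\leq N\kappa\,M.C$ for every curve $C\subset W$. We claim that
\begin{equation}\label{key}
M.C_0\leq256\,\kappa\ell.
\end{equation}
Let us see that this proves Theorem \ref{main}. Since $d\geq2608\,\ell$, the claim gives
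\[
0.9\,d\leq d-256\,\ell\leq512\,\epsilon\theta\ell\leq\frac{512\cdot652\,\theta\ell^2}{s}.
\]
So $\theta\geq sd/(4\cdot10^5\ell^2)$. A curve $C\subset W$ computing $\theta$ satisfies (3), and Lemma \ref{system} gives (1) and (2).

\subsection{Reduction to positive characteristic}
We now prove \eqref{key}. Choose a filtration of $\cO_X/\fa$ whose quotients are either of finite length, or torsion-free of rank one on a curve. Spread out this filtration and all the above data over a finitely generated $\mathbb{Z}$-algebra. For $\eta$, we spread out the class in $\Ext^2(I_Z/I_W,\cO(-M))$.

Only finitely many coherent sheaves and maps are involved. By generic flatness, after shrinking the base, the following hold on each geometric closed fibre:
\begin{itemize}
\item $\pi$ is a log resolution with the same numerical data, and the formation of $\cJ(c\Delta)$ from $\pi$ commutes with restriction to the fibre;
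\item the curves above remain integral, and $\fa(B)$ is globally generated;
\item $\cJ(c\Delta)\eta=0$, $I_Z\,\partial\eta=0$, and \eqref{witness} and \eqref{half} hold.
\end{itemize}
We work on such a fibre of large characteristic $p$ and keep the same notation. The constants implied by $O(\cdot)$ do not depend on the fibre. Put
\[
k_1:=\Bigl\lceil\frac{cp}{2N}\Bigr\rceil,\qquad k:=\Bigl\lfloor\frac{(1-u)cp}{2N}\Bigr\rfloor,\qquad j:=2(k_1-k),\qquad e:=p-kN\geq\frac p2,
\]
and consider
\[
\eta':=h^kF(\eta)\in H^0(X\setminus Z,\cH^2_W(\cO(-eM))),\qquad Y:=Y_{\eta'}.
\]
The ideal $\cJ(c\Delta)^{[p]}$ kills $F(\eta)$. By Lemma \ref{kill} and \eqref{half}, it contains $h^{k_1}$ and $h^k\fa^j$. Therefore
\begin{equation}\label{killed}
h^{k_1}F(\eta)=0,\qquad\fa^j\subset I_Y.
\end{equation}

\begin{lem}\label{upper}
We have $\length(\cO_X\cdot\partial\eta')\leq u\ell p^3+O(p^2)$.
\end{lem}

\begin{proof}
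We use the convexity familiar from the $F$-signature of pairs \cite{bst}. The module $Q:=\cO_X\cdot F(\partial\eta)$ is a quotient of $\cO_X/I_Z^{[p]}$, so its length is at most $\ell p^3$. Multiplication by $h$ maps $h^iQ/h^{i+1}Q$ onto $h^{i+1}Q/h^{i+2}Q$, so the lengths of these quotients do not increase. Moreover $h^{k_1}Q=0$ by \eqref{killed}. Hence $\cO_X\cdot\partial\eta'=h^kQ$ has length at most $(1-k/k_1)\ell p^3$.
\end{proof}

\begin{lem}\label{lower}
We have $M.[Y]\geq\frac18u^2p^2\,M.C_0$.
\end{lem}

\begin{proof}
Let $\pi(E)=C_0$. The number $\ord_Ef+k_E+1$ is at least $k_E+1$, and at least $a_E$ by \eqref{witness}. Hence
\[
\ord_Ef+k_E+1\geq(1-u)a_E+u(k_E+1)\geq\frac kp\ord_Eh+uk_E+u.
\]
This implies \eqref{room} as soon as $p>2\ord_E(h)/u$. The coefficients of $\divi(h^k)\leq p\Delta$ are at most $p/2$. So Proposition \ref{thick} applies to the germ of $\eta$ at the generic point of $C_0$.
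\end{proof}

\begin{lem}\label{vanish}
There is an integer $a\leq u\kappa p+O(1)$ such that
\[
H^1(\cO_Y(aM))=H^1(\cO_Y(K_X+aM))=0.
\]
\end{lem}

\begin{proof}
By \eqref{killed}, the sheaves $\fa^i\cO_Y/\fa^{i+1}\cO_Y$ with $0\leq i<j$ are the quotients of a filtration of $\cO_Y$. The $i$-th one is a quotient of a direct sum of copies of $(\cO_Y/\fa\cO_Y)(-iB)$. The sheaf $\cO_Y/\fa\cO_Y$ is a quotient of $\cO_X/\fa$ and is supported on $W$. It inherits a filtration in which each piece either has finite length, or is a quotient of one of our fixed rank one sheaves $\mathcal{F}$ on a curve $C\subset W$.

Vanishing of $H^1$ passes to quotients and extensions of sheaves of dimension at most one. So it suffices to show that
\[
H^1(\mathcal{F}(aM-iB))=H^1(\mathcal{F}(K_X+aM-iB))=0\qquad(0\leq i<j).
\]
A torsion-free sheaf of rank one on $C$ with non-zero $H^1$ embeds into $\omega_C$, so its Euler characteristic is at most $p_a(C)-1$. Also $(aM-iB).C\geq(a-jN\kappa)\,M.C$. Hence we can take $a=jN\kappa+O(1)$. Finally, $jN=ucp+O(1)$ and $c\leq1$.
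\end{proof}

With this $a$, we have $e-2a\geq p/2-2u\kappa p-O(1)=p/4-O(1)$. Proposition \ref{pole} and the three lemmas give
\[
\Bigl(\frac p4-O(1)\Bigr)\frac{u^2p^2}{8}\,M.C_0\leq u\ell p^3+O(p^2).
\]
Comparing the coefficients of $p^3$ as $p\to\infty$, we get $M.C_0\leq32\,\ell/u=256\,\kappa\ell$. This proves \eqref{key}, and hence Theorem \ref{main}. \qed

\subsection{Proof of Theorem \ref{numerical}}
Write $\gamma:=\gamma(L)$. Since $K_X+4L$ is nef, we have $(K_X+5L).L^2\geq L^3$, and so $\gamma\geq1$. Let $m\geq3000\,\ell\gamma^{1/3}$ and $M:=mL$. Take $H:=2K_X+122L$, which is very ample by Theorem \ref{double}. Then $\Theta=9(K_X+5L)+443L$ is ample, and
\begin{equation}\label{gamma}
\frac{\Theta.M^2}{(M^3)^{2/3}}\leq452\,\gamma.
\end{equation}
Suppose that $H^1(I_Z(K_X+M))\neq0$. We have $s\geq m^2$ and $d\geq m$, so Theorem \ref{main} applies. It gives $G=\sum\epsilon_SS$ and $C$ with
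\begin{equation}\label{large}
\Theta.C\geq\frac{m^4}{4\cdot10^5\,\ell^2},\qquad\epsilon:=\sum\epsilon_S\leq\frac{652\,\ell}{m^2}\leq\frac14.
\end{equation}

We now bound $\Theta.C$ from above. Put $\mu_S:=\mult_CS$. By Lemma \ref{jac} (3) and the Hodge index theorem,
\[
(\mu_S-1)\sqrt{\Theta.C}\leq\frac{\Theta.M.S}{\sqrt{\Theta.M^2}}+\sqrt{\Theta^2.S}.
\]
Multiply by $\epsilon_S$ and sum over $S$. On the left, $\sum\epsilon_S(\mu_S-1)\geq\frac12-\epsilon\geq\frac14$. On the right, use the Cauchy--Schwarz inequality and the pseudo-effectivity of $tM-G$. This gives
\[
\tfrac14\sqrt{\Theta.C}\leq t\sqrt{\Theta.M^2}+\sqrt{\epsilon t\,\Theta^2.M}.
\]
Now $\Theta^2.M\leq(\Theta.M^2)^2/M^3$ and $t^3M^3=163\,\ell$. With \eqref{gamma} we obtain
\[
\begin{split}
\Theta.C&\leq32\Bigl((163\,\ell)^{2/3}\cdot452\,\gamma+\epsilon\,(163\,\ell)^{1/3}(452\,\gamma)^2\Bigr)\\
&\leq5\cdot10^5\,\ell\gamma+3\cdot10^{10}\,\frac{\ell^2\gamma^2}{m^2}.
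\end{split}
\]
Together with \eqref{large}, this yields
\[
1\leq2\cdot10^{11}\,\frac{\ell^3\gamma}{m^4}+1.2\cdot10^{16}\,\frac{\ell^4\gamma^2}{m^6}.
\]
For $m\geq3000\,\ell\gamma^{1/3}$ the right-hand side is less than $1/100$, a contradiction. The case $\ell=2$ gives very ampleness. \qed

\appendix
\section{Comparison with the nef threshold}

The following example shows that $\gamma(L)^{1/3}$ can be of much smaller order than the quantity $\tau^{1/4}$ coming from \cite{dem93}.

Let $a\geq2$, and let $\Gamma\subset\mathbb{P}^3$ be a smooth complete intersection of two surfaces of degree $a$. Let $X$ be the blow-up of $\mathbb{P}^3$ at $2a^3-1$ distinct points of $\Gamma$. Denote by $A$ the pull back of a plane and by $E$ the sum of the exceptional divisors, and put $L:=2aA-E$.

The divisor $aA-E$ is non-negative on every curve except the strict transform $\widetilde\Gamma$, and $L.\widetilde\Gamma=1$. Hence $L-a^{-2}A$ is nef. As $bA-E$ is ample for $b\gg0$, it follows that $L$ is ample. We compute
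\[
L^3=6a^3+1,\qquad(K_X+5L).L^2\leq34a^3,\qquad K_X.\widetilde\Gamma=4a^3-4a^2-2.
\]
Thus $\gamma(L)\leq11a$, while $\tau L-K_X$ can be nef only if $\tau\geq4a^3-4a^2-2$. So $\gamma(L)^{1/3}$ is at most of order $a^{1/3}$, and $\tau^{1/4}$ is at least of order $a^{3/4}$.

\begin{thebibliography}{99}

\bibitem{as} U.~Angehrn and Y.-T.~Siu, \emph{Effective freeness and point separation for adjoint bundles}, Invent. Math. \textbf{122} (1995).

\bibitem{bbmt} A.~Bayer, A.~Bertram, E.~Macr\`i and Y.~Toda, \emph{Bridgeland stability conditions on threefolds II: an application to Fujita's conjecture}, J. Algebraic Geom. \textbf{23} (2014).

\bibitem{bms} A.~Bayer, E.~Macr\`i and P.~Stellari, \emph{The space of stability conditions on abelian threefolds, and on some Calabi--Yau threefolds}, Invent. Math. \textbf{206} (2016).

\bibitem{bmt} A.~Bayer, E.~Macr\`i and Y.~Toda, \emph{Bridgeland stability conditions on threefolds I: Bogomolov--Gieseker type inequalities}, J. Algebraic Geom. \textbf{23} (2014).

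\bibitem{bst} M.~Blickle, K.~Schwede and K.~Tucker, \emph{$F$-signature of pairs: continuity, $p$-fractals and minimal log discrepancies}, J. Lond. Math. Soc. \textbf{87} (2013).

\bibitem{dao} K.~Dao, \emph{Fujita's very ampleness conjecture for $\mathbb{P}^{n-1}$-bundles over curves}, arXiv:2611.09532.

\bibitem{dem93} J.-P.~Demailly, \emph{A numerical criterion for very ample line bundles}, J. Differential Geom. \textbf{37} (1993).

\bibitem{dem96} J.-P.~Demailly, \emph{Effective bounds for very ample line bundles}, Invent. Math. \textbf{124} (1996).

\bibitem{el} L.~Ein and R.~Lazarsfeld, \emph{Global generation of pluricanonical and adjoint linear series on smooth projective threefolds}, J. Amer. Math. Soc. \textbf{6} (1993).

\bibitem{eln} L.~Ein, R.~Lazarsfeld and M.~Nakamaye, \emph{Zero-estimates, intersection theory, and a theorem of Demailly}, in: Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996.

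\bibitem{fuj} T.~Fujita, \emph{On polarized manifolds whose adjoint bundles are not semipositive}, in: Algebraic geometry, Sendai 1985, Adv. Stud. Pure Math. \textbf{10} (1987).

\bibitem{kos} N.~Koseki, \emph{Stability conditions on product threefolds of projective spaces and Abelian varieties}, Bull. Lond. Math. Soc. \textbf{50} (2018).

\bibitem{laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem{lec} C.~Lech, \emph{Note on multiplicities of ideals}, Ark. Mat. \textbf{4} (1960).

\bibitem{li} C.~Li, \emph{A remark on stability conditions on smooth projective varieties}, arXiv:2601.22994.

\bibitem{llpz} C.~Li, Z.~Liu, A.~Perry and X.~Zhao, \emph{Generalized Bogomolov--Gieseker inequalities via Frobenius}, arXiv:2610.18595.

\bibitem{oai} OpenAI, \emph{Fujita's freeness conjecture}, preprint (2026), github.com/openai/math.

\bibitem{rei} I.~Reider, \emph{Vector bundles of rank 2 and linear systems on algebraic surfaces}, Ann. of Math. \textbf{127} (1988).

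\bibitem{sch} B.~Schmidt, \emph{Counterexample to the generalized Bogomolov--Gieseker inequality for threefolds}, Int. Math. Res. Not. (2017).

\bibitem{siu} Y.-T.~Siu, \emph{An effective Matsusaka big theorem}, Ann. Inst. Fourier \textbf{43} (1993).

\bibitem{smi} K.~E.~Smith, \emph{The multiplier ideal is a universal test ideal}, Comm. Algebra \textbf{28} (2000).

\bibitem{tan} H.~Tango, \emph{On the behavior of extensions of vector bundles under the Frobenius map}, Nagoya Math. J. \textbf{48} (1972).

\end{thebibliography}

\end{document}
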